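\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Def}[theorem]{Definition}
\newtheorem*{theorem1}{Theorem \ref{main1}}
\newtheorem*{theorem2}{Theorem \ref{main2}}
\numberwithin{equation}{section}

\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ot}{\mathbb{W}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Twisted geodesics and minimal fibrations]
{Twisted short geodesics and minimal fibrations: a short proof of the
theorems of Huang and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

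\begin{abstract}
Huang and Wang showed that a short and sufficiently twisted geodesic in a
fibered hyperbolic three-manifold rules out a fibration by minimal surfaces,
and gives rise to quasi-Fuchsian manifolds with arbitrarily many least area
surfaces. We derive both theorems from one elementary estimate in a tube of
radius about one. For the fibration theorem, the estimate is applied to a leaf
that meets the geodesic, so no minimal surface has to be constructed or
modified. The hypothesis $|\theta|>\sqrt[4]{3\pi^2}\sqrt{\ell}$ on the complex
length is relaxed to $|\theta|>15\ell$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating Questions}
In a closed or quasi-Fuchsian hyperbolic three-manifold, an incompressible
surface can always be homotoped to a minimal surface. It is much harder to
decide how many minimal representatives there are. This paper concerns two
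forms of that problem, and uses the following notation.
\begin{enumerate}
\item $S$ is a closed oriented surface of genus $g\ge2$.
\item $\Mcal$ is a closed oriented hyperbolic three-manifold fibering over the
circle with fiber $S$, and $\Mcal_\infty\cong S\times\R$ is the infinite cyclic
cover given by the fibration.
\item $\Mscr\cong S\times\R$ is a quasi-Fuchsian manifold.
\item $\ell+\sqrt{-1}\,\theta$ is the complex length of a simple closed
geodesic $\gamma$, normalized by $\ell>0$ and $|\theta|\le\pi$.
\end{enumerate}

Anderson \cite{And83} found a quasi-Fuchsian manifold with more than one
incompressible minimal surface. The next question is attributed in \cite{HW19}
to Hass--Thurston and Uhlenbeck.

\begin{question}\label{Q1}
For fixed $g$, can a quasi-Fuchsian manifold $\Mscr\cong S\times\R$ contain
as many closed incompressible minimal surfaces of genus $g$ as we please?
\end{question}

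At the other extreme, minimal surfaces might fill the whole manifold.

\begin{Def}
A \textbf{minimal fibration} of $\Mcal$ is a $C^2$ submersion $\Mcal\to S^1$
whose fibers are minimal surfaces homeomorphic to $S$.
\end{Def}

By Sullivan \cite{Sul79}, the fibers of any surface bundle are minimal for some
Riemannian metric. The issue is whether that metric can be hyperbolic.

\begin{question}\label{Q2}
Which fibered hyperbolic three-manifolds, if any, have a minimal fibration?
\end{question}

\subsection{Main results}
Huang and Wang \cite{HW19} approached both questions through the complex length
of a single geodesic. Their bound on the real length, which they call Otal's
constant, is
\begin{equation}\label{W}
 \Ot(g)=\frac{\sqrt3}{4\pi}\left[\cosh^{-1}\left(1+
 \frac{1}{1+\sqrt{1+m^2}}\right)\right]^2,\qquad m=8g^2-8g+1 .
\end{equation}
Since $m\ge17$ and $\cosh^{-1}(1+x)\le\sqrt{2x}$, we have
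$\Ot(g)<\sqrt3/(36\pi)<1/60$. We work under the condition
\begin{equation}\label{hyp}
 \ell<\Ot(g)\qquad\text{and}\qquad|\theta|>15\,\ell .
\end{equation}

\begin{theorem}\label{main1}
Suppose that $\Mcal$ has a simple closed geodesic satisfying \eqref{hyp}. Then
for every $N\ge1$ some quasi-Fuchsian manifold $\Mscr\cong S\times\R$ contains
$N$ distinct closed embedded incompressible least area minimal surfaces of
genus $g$.
\end{theorem}

As in \cite{HW19}, \emph{least area} refers to the complement of a finite union
$\Gamma$ of short geodesics: each surface minimizes area in its isotopy class
in $\Mscr\setminus\Gamma$. Ours minimize even in their homotopy classes in
$\Mscr\setminus\Gamma$.

\begin{theorem}\label{main2}
Suppose that $\Mcal$ has a simple closed geodesic satisfying \eqref{hyp}. Then
$\Mcal$ has no minimal fibration.
\end{theorem}

The two main theorems of \cite{HW19} reach these conclusions assuming
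$\ell<\Ot(g)$ and $|\theta|>\sqrt[4]{3\pi^2}\sqrt\ell$. Those assumptions give
$|\theta|>2\sqrt\ell>2\sqrt{60}\,\ell>15\ell$, so both theorems are contained
in the ones above.

\subsection{Comments on the techniques and constants}
The underlying mechanism is not new. One slices a surface by the tori around a
short geodesic. Long slices force a large area, while short slices bound disks
that cannot go deep. Hass \cite{Has15}, in work that began in conversations
with Thurston, used this in cusps and passed to a geometric limit, obtaining
manifolds with no minimal fibration but no explicit bound. Wang \cite{Wan12}
used it in tubes with $|\theta|/\ell$ large; the lower bound $2|\theta|\sinh s$
for an essential slice is his. Huang and Wang \cite{HW19} made the argument
effective. Farre and Vargas Pallete \cite{FVP21} gave a shorter version for
area minimizers, with inexplicit constants, in which horoballs confine the
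disks as in \cite{Has15}. See also \cite{MR17} for stable surfaces in tubes.

Two changes shorten the proof. First, we slice at radii between $1/2$ and $1$,
however large the embedded tube may be. A short slice then fits in small balls
that miss the core. This replaces the helicoids, the Plateau problem and the
implicit separation constant of \cite{Wan12,HW19}, and it makes the condition
on $\theta$ linear with an explicit constant.

Second, our estimate (Lemma \ref{sep}) does not assume that the surface is
disjoint from the core, so we can apply it to a leaf \emph{through} the core.
Its two hypotheses then follow from the divergence theorem and the maximum
principle. Thus Theorem \ref{main2} needs no unknotting theorem \cite{Ota03},
no shrinkwrapping \cite{CG06}, no existence theory, no cut-and-paste and no
limiting argument. The use of the divergence theorem is the usual calibration
argument of \cite{Sul79,HL82}.

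For Theorem \ref{main1} we keep the plan of \cite{Wan12,HW19}, including a
conformal barrier in the manner of \cite{CG06}. Strong convergence to
$\Mcal_\infty$ takes the place of Otal's unlinking theorem and the density
theorem. Krasnov and Schlenker \cite[\S2.3]{KS07} had already used such limits
to produce several minimal surfaces.

\subsection{Outline of the paper}
In \S2 we state the standard results needed for Theorem \ref{main1}. The
estimates in tubes are in \S3, and the theorems are proved in \S4. The whole
proof of Theorem \ref{main2} consists of \S3 and \S4.3.

\section{Tool Box}

\subsection{Quasi-Fuchsian limits and mapping tori}
Write $\Mcal_\infty=\HH^3/\rho(\pi_1S)$. Thurston obtained $\rho$ as a strong
limit of quasi-Fuchsian representations. We use this in the following form.

\begin{theorem}[{\cite{Thu98}, \cite[Chapter 3]{McM96}, \cite[\S9]{Can96}}]
\label{strong}
There are quasi-Fuchsian representations $\rho_i\to\rho$, with quotients
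$\Mscr_i$, such that the following holds. Given $S\times[a,b]\subset
\Mcal_\infty$, for large $i$ there are smooth embeddings
$h_i:S\times[a,b]\to\Mscr_i$ whose lifts to $\HH^3$ conjugate $\rho$ to
$\rho_i$ and converge to the identity uniformly on compact sets.
\end{theorem}

\subsection{Incompressible surfaces in three-manifolds}

\begin{theorem}[{\cite{SY79,SU82}, \cite[Theorem 5.1 and \S7]{FHS83}}]
\label{FHS}
Let $X$ be a compact orientable irreducible Riemannian three-manifold whose
boundary is empty or strictly convex. Let $\Sigma\subset X$ be an embedded copy
of $S$ that is $\pi_1$-injective and nonzero in $H_2(X;\Z/2)$. Then some smooth
embedded surface in the interior of $X$ has least area among all Lipschitz maps
homotopic to the inclusion of $\Sigma$.
\end{theorem}

The homological hypothesis excludes the other alternative in \cite{FHS83},
namely a double cover of a one-sided surface.

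\begin{theorem}[{\cite[Proposition 3.1 and Corollary 3.2]{Wal68}}]\label{Wal}
Let $T$ be a torus and $C\subset T\times[0,1]$ a compact connected properly
embedded orientable surface with $\emptyset\ne\partial C\subset T\times\{1\}$.
If $C$ has no compressing disk, then it is parallel to a subsurface of
$T\times\{1\}$.
\end{theorem}

\section{Tubes of short curves and minimal surfaces}

\subsection{Short curves and deep tubes}
Let $\gamma$ be a primitive closed geodesic in a complete oriented hyperbolic
three-manifold. Write $\Nscr_s=\Nscr_s(\gamma)$ for its closed
$s$-neighborhood.

\begin{theorem}[Meyerhoff \cite{Mey87}]\label{Mey}
Suppose that $\ell<\frac{\sqrt3}{4\pi}\log^2(1+\sqrt2)\approx0.107$, and define
$\kappa$ and $r_0$ by
\[
 \kappa=\cosh\sqrt{4\pi\ell/\sqrt3}-1,\qquad
 2\cosh^2r_0=1+\frac{\sqrt{1-2\kappa}}{\kappa}.
\]
Then the open $r_0$-neighborhood of $\gamma$ is an embedded tube. The tubes so
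obtained around distinct geodesics are disjoint.
\end{theorem}

If $\ell<\Ot(g)$, then \eqref{W} gives
$(1-2\kappa)/\kappa^2=(\kappa^{-1}-1)^2-1>m^2$. As $1+m=2(2g-1)^2$, it follows
that
\begin{equation}\label{radius}
 \cosh r_0>2g-1\ge3,\qquad\text{and in particular}\quad r_0>3/2 .
\end{equation}

In cylindrical coordinates around a lift $\tilde\gamma$, the metric of $\HH^3$
is
\[
 dr^2+\sinh^2r\,d\phi^2+\cosh^2r\,dz^2,
\]
and the tube is the quotient of $\{r<r_0\}$ by
$\tau(r,\phi,z)=(r,\phi+\theta,z+\ell)$. So for $0<s<r_0$, and any $1$-cycle
$c$ on the torus $\partial\Nscr_s$,
\begin{equation}\label{torus}
 \Area(\partial\Nscr_s)=\pi\ell\sinh2s,\qquad
 \Length(c)\ge\sinh s\,\Big|\int_cd\phi\Big| .
\end{equation}
A smooth compact surface $C$ is transverse to $\partial\Nscr_s$ for almost
every $s$; call such $s$ \emph{regular}. The coarea formula gives
\begin{equation}\label{coarea}
 \Area(C)\ge\int_0^{r_0}\Length(C\cap\partial\Nscr_s)\,ds .
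\end{equation}

The following area argument, which is also used in \cite{HW19}, explains the
choice of $\Ot(g)$.

\begin{lem}\label{lift}
If a fiber of $\Mcal$ is homotopic to an embedded minimal surface $F$, then
every simple closed geodesic $\gamma\subset\Mcal$ with $\ell<\Ot(g)$ lifts to a
closed geodesic in $\Mcal_\infty$.
\end{lem}

\begin{proof}
We must show that the algebraic intersection number $k$ of $F$ and $\gamma$ is
zero. For regular $s$, the cycle $F\cap\partial\Nscr_s$ bounds $F\cap\Nscr_s$,
so it is homologous on the torus to $\pm k$ meridians. By \eqref{torus} its
length is at least $2\pi|k|\sinh s$. The Gauss curvature of $F$ is at most
$-1$, so Gauss--Bonnet and \eqref{coarea} give
\[
 4\pi(g-1)\ge\Area(F)\ge2\pi|k|(\cosh r_0-1).
\]
By \eqref{radius}, this forces $k=0$.
\end{proof}

\subsection{Separation}
We call $\{1/5<r<3/2\}\subset\HH^3$ the \emph{shell} around $\tilde\gamma$.
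Recall that a simple closed curve on $S$ bounds a disk if it is null-homotopic,
and otherwise is not a proper power in $\pi_1S$ \cite{Eps66}.

\begin{lem}\label{sep}
Let $M$ be a complete oriented hyperbolic three-manifold, $\gamma\subset M$ a
simple closed geodesic satisfying \eqref{hyp}, and $F\subset M$ a smooth
embedded copy of $S$ whose inclusion is a homotopy equivalence. Assume that:
\begin{enumerate}
\item[(A)] for every regular $R\in(1,3/2)$, each component of $F\cap\Nscr_R$
has area at most $\Area(\partial\Nscr_R)$;
\item[(B)] if a disk in $F$ has a lift whose boundary lies in a closed ball
contained in the shell, then the whole lift lies in that ball.
\end{enumerate}
Then $F$ is disjoint from $\Nscr_{1/5}$.
\end{lem}

\begin{proof}
Since $\pi\sinh2<12$, we can fix a regular $R>1$ with
$\Area(\partial\Nscr_R)<12\ell$. Let $C$ be a component of $F\cap\Nscr_R$. Then
\[
 \Area(C)<12\ell<\int_{1/2}^1 30\,\ell\sinh s\,ds ,
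\]
because $\cosh1-\cosh\frac12>\frac25$. By \eqref{coarea} there is a regular
$s\in(1/2,1)$ with
\begin{equation}\label{short}
 \Length(C\cap\partial\Nscr_s)<30\,\ell\sinh s
 <\min\{2|\theta|\sinh s,\ 3/5\}.
\end{equation}
Here we used \eqref{hyp}, $\ell<1/60$ and $\sinh1<6/5$.

Orient the circles $c_i$ of $C\cap\partial\Nscr_s$ as the boundary of
$C\cap\Nscr_s$. Each $c_i$ is homotopic in the tube to a power $\gamma^{q_i}$,
and $\sum q_i=0$. Suppose that $q_i\neq0$. Since $c_i$ is simple on $F$ and
$\pi_1F=\pi_1M$, we have $q_i=\pm1$. Hence $\int_{c_i}d\phi\in\pm\theta+2\pi\Z$,
and $\Length(c_i)\ge|\theta|\sinh s$ by \eqref{torus}. As $\sum q_i=0$, there
would be at least two such circles, contrary to \eqref{short}. So every $q_i$
is zero, and every $c_i$ bounds a disk $D_i\subset F$.

Now $c_i$ lifts to a closed curve on $\{r=s\}$ of length less than $3/5$. The
lift lies in the closed ball of radius $3/10$ about any one of its points, and
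this ball lies in the shell. By (B), the disk $D_i$ misses $\Nscr_{1/5}$.

Finally, each component $C'$ of $C\cap\Nscr_s$ lies in some $D_i$. Otherwise
$F$ would be obtained from $C'$ by capping off its boundary circles with disks.
Then $\pi_1C'$ would map onto $\pi_1F=\pi_1M$, whereas its image is cyclic
because $C'$ lies in the tube. Therefore $C$ misses $\Nscr_{1/5}$.
\end{proof}

\section{Applications}

\subsection{Least area surfaces in quasi-Fuchsian manifolds}

\begin{pro}\label{exist}
Let $\Gamma\subset\Mscr$ be a finite union of simple closed geodesics satisfying
\eqref{hyp}. Let $\Sigma\subset\Mscr\setminus\Gamma$ be an embedded copy of $S$
whose inclusion in $\Mscr$ is a homotopy equivalence. Then the homotopy class
of $\Sigma$ in $\Mscr\setminus\Gamma$ contains an embedded minimal surface that
has least area in that class.
\end{pro}

\begin{proof}
By Theorem \ref{Mey} and \eqref{radius}, the tubes of radius $3/2$ around the
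components of $\Gamma$ are embedded and disjoint. Choose a compact neighborhood
$K\cong S\times[0,1]$ of the convex core, with smooth strictly convex boundary,
whose interior contains $\Sigma$ and these tubes.

Write $r=\dist(\cdot,\Gamma)$. For
$0<2\epsilon<\min\{1/5,\dist(\Sigma,\Gamma)\}$, let
$X_\epsilon=K\cap\{r\ge\epsilon\}$. Multiply its metric by $e^{2u(r)}$, where
$u\ge0$ is smooth, $u=0$ for $r\ge2\epsilon$, and $u'(\epsilon)<-\coth\epsilon$.
This makes $\partial X_\epsilon$ strictly convex and decreases no areas. A ball
in $K$ contains no closed geodesic, so $X_\epsilon$ is irreducible and
$\pi_2X_\epsilon=0$. Theorem \ref{FHS} gives an embedded surface $F_\epsilon$
that is homotopic to $\Sigma$ in $X_\epsilon$ and has least area for the new
metric. We check the hypotheses of Lemma \ref{sep} for $F_\epsilon$ and a
component $\gamma$ of $\Gamma$.

(B) More generally, let $B\subset\HH^3$ be a closed convex set whose boundary
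lies in the shell. Let $\tilde D$ be a lift of a disk $D\subset F_\epsilon$ with
$\partial\tilde D\subset B$. The nearest point projection onto $B$ fixes
$\tilde D\cap B$. It moves the rest of $\tilde D$ to $\partial B$, where $u=0$,
and strictly contracts it. If $\tilde D\not\subset B$, we obtain a smaller disk
in $X_\epsilon$ with the same boundary as $D$. Since $\pi_2X_\epsilon=0$, this
contradicts the choice of $F_\epsilon$. So $\tilde D\subset B$.

(A) Let $C$ be a component of $F_\epsilon\cap\Nscr_R$. It has nonempty boundary,
since $\pi_1F_\epsilon$ is not cyclic. A simple closed curve in $C$ that is
null-homotopic in $\Mscr$ bounds a disk in $F_\epsilon$. By the last paragraph,
with $B$ the $R$-neighborhood of $\tilde\gamma$, this disk lies in $\Nscr_R$ and
hence in $C$. So $C$ has no compressing disk in the product region
$\Nscr_R\cap X_\epsilon$. By Theorem \ref{Wal} it is parallel there to a
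subsurface of $\partial\Nscr_R$. Replacing $C$ by that subsurface preserves the
homotopy class, so $\Area(C)\le\Area(\partial\Nscr_R)$.

By Lemma \ref{sep}, $F_\epsilon$ lies in $\{r>1/5\}$, where the metric is
unchanged. So it is minimal in $\Mscr$. The manifolds $X_\epsilon$ deformation
retract onto one another, so any two of the surfaces $F_\epsilon$ are
competitors for each other, and they all have the same area $a$.

Now take any Lipschitz map homotopic to $\Sigma$ in $\Mscr\setminus\Gamma$.
Project the map and the homotopy to $K$ by the nearest point retraction, which
does not increase area. The result lies in $\{r>2\epsilon\}$ for small
$\epsilon$, so the map has area at least $a$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{theorem1}
If $\Mcal$ has a simple closed geodesic $\gamma$ satisfying \eqref{hyp}, then
for every $N$ some quasi-Fuchsian $\Mscr\cong S\times\R$ contains $N$ distinct
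closed embedded incompressible least area minimal surfaces of genus $g$.
\end{theorem1}

\begin{proof}
We may assume $N\ge2$. By Theorem \ref{FHS} and Lemma \ref{lift}, $\gamma$ lifts
to $\Mcal_\infty$. Using deck transformations, choose $t_1<\dots<t_N$ and a lift
of $\gamma$ in each region $S\times(t_j,t_{j+1})$. Represent these lifts by
primitive elements $\alpha_j\in\pi_1S$, and apply Theorem \ref{strong} to
$S\times[t_1,t_N]$.

The axis and complex length of $\rho_i(\alpha_j)$ converge to those of
$\rho(\alpha_j)$. So for a large $i$, which we fix, the geodesic $\gamma_j$
representing $\alpha_j$ in $\Mscr=\Mscr_i$ satisfies \eqref{hyp} and lies in
$h_i(S\times(t_j,t_{j+1}))$. It is simple by Theorem \ref{Mey}. Apply
Proposition \ref{exist} to $\Gamma=\bigcup\gamma_j$ and each of the surfaces
$\Sigma_j=h_i(S\times\{t_j\})$. We obtain least area surfaces $F_1,\dots,F_N$.

For $j<k$, the surfaces $\Sigma_j$ and $\Sigma_k$ bound a compact region
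containing $\gamma_j$. So a proper ray starting on $\gamma_j$ has different
mod $2$ intersection numbers with them. These numbers are invariant under
homotopy in $\Mscr\setminus\Gamma$, and hence $F_j\ne F_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{theorem2}
If $\Mcal$ has a simple closed geodesic $\gamma$ satisfying \eqref{hyp}, then
$\Mcal$ has no minimal fibration.
\end{theorem2}

\begin{proof}
Suppose that there is a minimal fibration, and lift it to
$f:\Mcal_\infty\to\R$ on its infinite cyclic cover. By Lemma \ref{lift} we may
regard $\gamma$ as a closed geodesic in $\Mcal_\infty$. Add a constant to $f$ so
that the leaf $F=f^{-1}(0)$ meets $\gamma$. This leaf is smooth, being minimal,
and its inclusion is a homotopy equivalence.

Since all leaves are minimal, the $C^1$ unit vector field
$\nu=\nabla f/|\nabla f|$ is divergence free. For regular $R$, the divergence
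theorem on $\{f\le0\}\cap\Nscr_R$ gives
\[
 \Area(F\cap\Nscr_R)
 =-\int_{\{f\le0\}\cap\partial\Nscr_R}\langle\nu,\partial_r\rangle
 \le\Area(\partial\Nscr_R),
\]
which proves (A). For any $o\in\HH^3$, the function $v=\cosh\dist(o,\cdot)$
satisfies $\Delta v=2v>0$ on a minimal surface. On a minimal disk it therefore
attains its maximum on the boundary, which proves (B). By Lemma \ref{sep}, $F$
is disjoint from $\gamma$, a contradiction.
\end{proof}

\subsection{Final remarks}
\begin{enumerate}
\item The computer examples of genus $2$, $3$ and $4$ that satisfy the
hypotheses of \cite{HW19} also satisfy \eqref{hyp}. They are the source of the
affirmative answer to Question \ref{Q1} given there.
\item We have not optimized the constant $15$, but the method needs some twist.
If $\theta=0$, the tube $\Nscr_R$ contains a totally geodesic annulus through
the core, of area $2\ell\sinh R<\Area(\partial\Nscr_R)$. Nothing here settles
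Question \ref{Q2} for manifolds without a short twisted geodesic.
\end{enumerate}

\end{document}
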